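\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ba}{\mathbf a}

\title{Local models and intrinsic characterization of curl eigenforms without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the isolated zeros of curl eigenforms on $3$-manifolds up to contactomorphisms that extend continuously over the zero. There is one tight class and one overtwisted class for each index, and all of them occur in Euclidean space. For zeros of any order with nondegenerate leading term, the order and a signed tree form a complete bi-Lipschitz invariant. These results extend and sharpen the local model theorem of Cardona and Kepplinger, which treats transverse zeros. For transverse zeros we determine the classification in every class $C^k$, and we answer their question about strict local models in the negative: two forms are strictly equivalent away from the zero if and only if their differentials are smoothly equivalent at the zero. Finally, we characterize the smooth $1$-forms that are curl eigenforms for some metric, with no hypothesis on their zeros.
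\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Context.}
A $1$-form $\alpha$ on an oriented Riemannian $3$-manifold is a curl eigenform if $\star_g d\alpha=\lambda\alpha$ with $\lambda\neq0$. We always take $\lambda>0$; reversing the orientation gives the other sign. Such a form is contact wherever it does not vanish, and Etnyre and Ghrist \cite{EG} showed that all contact forms arise in this way. To use their correspondence for general eigenforms one has to understand the zeros. Pollard and Alexander \cite{PA} began the study of contact forms with isolated zeros, and Shevchishin and Smirnov \cite{SS} introduced near-contact forms, whose zeros are transverse.

The strongest results so far are due to Cardona and Kepplinger \cite{CK}. Their local model theorem \cite[Theorem 1.2]{CK} says that near a zero of a near-contact form $\alpha$ there is a homeomorphism $\phi$, smooth away from the zero, with
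\[
\phi^*\alpha=f\alpha^\pm_{std},\qquad \alpha_{std}^\pm=\pm(x\,dx+y\,dy-2z\,dz+yz\,dx-xz\,dy),\qquad f=1+O(|x|).
\]
They show that $\phi$ cannot be $C^1$ in general, and they ask whether one can achieve $f=1$ \cite[Remark 4.8]{CK}. They also determine which transversely vanishing forms are curl eigenforms for some metric \cite[Theorem 1.3]{CK}. In this paper we remove transversality from both theorems, find the optimal regularity, and settle their question.

\paragraph{Local models for isolated zeros.}
Throughout, $\Omega=dx\wedge dy\wedge dz$, and $|x|$ is the distance from a point of $\R^3$ to the origin.

\begin{defi}
A \emph{contact singularity} is a germ at $0\in\R^3$ of a smooth $1$-form $\alpha$ with $\alpha(0)=0$ and $\alpha\wedge d\alpha>0$ off the origin. Its \emph{index} is the degree of $\alpha/|\alpha|$ on a small sphere. It is \emph{tight} if $\ker\alpha$ is tight on some punctured neighborhood, and \emph{overtwisted} otherwise.

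An \emph{equivalence} between two germs $\alpha_0,\alpha_1$ is a germ of homeomorphism $\phi$ fixing the origin which, off the origin, is a smooth diffeomorphism with $\phi^*\alpha_1=f\alpha_0$ and $f>0$. It is \emph{strict} if $f=1$.
\end{defi}

Every isolated zero of a curl eigenform is a contact singularity.

\begin{theorem}[Local model theorem for isolated zeros]\label{thm:top}\leavevmode
\begin{enumerate}
\item A tight contact singularity has index $0$ and is equivalent to the Darboux germ $dz+x\,dy$.
\item Two overtwisted contact singularities are equivalent if and only if they have the same index.
\item The tight class, and the overtwisted class of each index in $\Z$, contain an isolated zero of a solution of $\star d\alpha=\alpha$ on Euclidean $\R^3$.
\end{enumerate}
\end{theorem}

We deduce the first two items from Eliashberg's work on open contact manifolds \cite{El}. Overtwistedness is proved for transverse zeros in \cite[Corollary 4.15]{CK}, and is stated for zeros of nonzero index in \cite[Theorem 5.6]{PA}. The third item shows that in index $0$ both behaviors occur.

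Theorem \ref{thm:top} gives no estimates for $\phi$ or $f$. We obtain sharp ones for zeros of any order with nondegenerate leading term.

\begin{defi}\label{def:degree}
A contact singularity is \emph{near-contact of degree $m\geq2$} if
\[
|\alpha|+|d\alpha|\leq C|x|^{m-1},\qquad \alpha\wedge d\alpha\geq c|x|^{2m-2}\,\Omega
\]
for some $c,C>0$. Then $\alpha=dP+O(|x|^m)$ for a homogeneous polynomial $P$ of degree $m$, and the \emph{nodal set} $\{P=0\}\cap S^2$ is a union of disjoint circles (Lemma \ref{lem:leading}). The \emph{nodal tree} has one edge for each circle and one vertex for each complementary region. Vertices are labelled by the sign of $P$.
\end{defi}

Degree $2$ is the case studied in \cite{SS,CK}. If a curl eigenform vanishes to order exactly $m-1$, then in orthonormal coordinates at the zero its leading term is $dP$ with $P$ harmonic. The zero is near-contact of degree $m$ precisely when the origin is the only critical point of $P$.

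\begin{theorem}[Bi-Lipschitz local models]\label{thm:lip}
Two near-contact singularities admit a bi-Lipschitz equivalence if and only if they have the same degree and isomorphic labelled nodal trees. In that case one can take $f$ Lipschitz with $f(0)=1$.
\end{theorem}

In particular, such a zero of a curl eigenform has the polynomial model
\begin{equation}\label{eq:alphaP}
\alpha_P=dP+\tfrac1{m+1}\,\iota_E\star dP,\qquad E=x\partial_x+y\partial_y+z\partial_z .
\end{equation}
For $P=\pm\frac12(x^2+y^2-2z^2)$ this is $\alpha^\pm_{std}$. So the case $m=2$ is \cite[Theorem 1.2]{CK}, with $\phi$ now bi-Lipschitz. We also show that a near-contact singularity is tight if and only if its nodal set is connected (Proposition \ref{prop:convex}).

\paragraph{Finer classifications of transverse zeros.}
In degree $2$ we can describe every level of regularity above Lipschitz.

\begin{theorem}\label{thm:Ck}
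Let $\alpha_0,\alpha_1$ be near-contact singularities of degree $2$, and let $1\leq k<\infty$. The following are equivalent.
\begin{enumerate}
\item There is an equivalence that is a $C^k$ diffeomorphism.
\item There is an equivalence that is a $C^{k,1}$ diffeomorphism, with $f$ positive and $C^{k,1}$ up to the origin.
\item There are a germ of smooth diffeomorphism $\psi$ fixing the origin and a smooth function $g>0$ with $\psi^*\alpha_1=g\alpha_0+O(|x|^{k+2})$.
\end{enumerate}
For $k=1$, a complete invariant is the set of eigenvalues of $P$ relative to the quadratic part of $(\alpha\wedge d\alpha)/\Omega$, with multiplicities and up to a common positive factor.
\end{theorem}

This spectrum was introduced, and shown to be an invariant, in \cite[Proposition 4.5]{CK}. The next theorem answers the question of \cite[Remark 4.8]{CK}.

\begin{theorem}[Strict classification]\label{thm:strict}
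Let $\alpha_0,\alpha_1$ be near-contact singularities of degree $2$. The following are equivalent.
\begin{enumerate}
\item There is a strict equivalence.
\item There is a bi-Lipschitz strict equivalence.
\item There is a germ of orientation-preserving smooth diffeomorphism $\psi$ fixing the origin with $\psi^*d\alpha_1=d\alpha_0$.
\end{enumerate}
\end{theorem}

Although Item 1 asks only for continuity at the zero, it forces the Reeb line fields to be smoothly equivalent there. Consequently there are uncountably many strict classes of transverse zeros in Euclidean space, and no finite jet of $\alpha^\pm_{std}$ determines its strict class (Corollary \ref{cor:strict}).

\paragraph{An intrinsic characterization for arbitrary forms.}
Let $\alpha$ be any smooth $1$-form on an oriented $3$-manifold $M$. In a positive chart around a point $p$, write $d\alpha=\iota_X\Omega$ and regard $\alpha$ and $X$ as column vectors. Let $I_p\subset C_p^\infty$ be the ideal of germs generated by the components of $X$.

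\begin{theorem}\label{thm:intrinsic}
There is a smooth metric $g$ on $M$ with $\star_gd\alpha=\alpha$ if and only if $\alpha\wedge d\alpha>0$ wherever $\alpha\neq0$, and at each zero $p$ there is a germ of smooth matrix function $A$ with
\begin{equation}\label{eq:criterion}
\alpha=AX,\qquad A\equiv A^T \pmod{I_p},\qquad A(p)\text{ positive definite}.
\end{equation}
If $\nu=\dim C_p^\infty/I_p$ is finite, then the first equation determines $A$ modulo $I_p$, and the solvability of \eqref{eq:criterion} depends only on the $2\nu$-jet of $\alpha$ at $p$. If $\alpha$ is analytic near $p$, it is enough to solve \eqref{eq:criterion} in formal power series.
\end{theorem}

At a transverse zero $I_p$ is the maximal ideal, and \eqref{eq:criterion} says that $(D\alpha)^TDX$ is symmetric and positive definite at $p$. This is \cite[Theorem 1.3]{CK}. Earlier, Brooks and Maas \cite{BM} solved $g(X,\cdot)=\alpha$ for arbitrary pairs with transverse zeros, for analytic data and in finite regularity. Positive tensors that need not be symmetric, and ideal membership as an obstruction, appear in Cieliebak's work on gradient-like fields \cite{Ci}. Example \ref{ex:flat} shows that no condition on Taylor series can replace \eqref{eq:criterion} in general.

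\paragraph{What remains open.}
We do not give local models for non-isolated zeros. We also do not treat the bi-Lipschitz classification when the leading term is degenerate, or the strict classification in degree $m>2$.

\paragraph{Structure of the paper.}
Section \ref{sec:gray} contains a Gray stability lemma for singularities of any degree. Theorems \ref{thm:lip} and \ref{thm:Ck} are proved in Section \ref{sec:reg}, and Theorem \ref{thm:top} in Section \ref{sec:top}. Section \ref{sec:strict} proves Theorem \ref{thm:strict} through a removable singularity result for saddles. Section \ref{sec:intrinsic}, which is independent of the others, proves Theorem \ref{thm:intrinsic}.

\section{Gray stability in arbitrary degree}\label{sec:gray}

We first describe the leading part of a near-contact singularity and then set up the path method. Homogeneity and orders of vanishing of tensors always refer to their coefficients.

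\subsection{The leading terms}

\begin{lemma}\label{lem:leading}
Let $\alpha$ be near-contact of degree $m$. Then $\alpha=dP+O(|x|^m)$ and $d\alpha=\omega+O(|x|^m)$, where $P$ and $\omega$ are homogeneous of degrees $m$ and $m-1$, $d\omega=0$, and $dP\wedge\omega>0$ off the origin. The function $P|_{S^2}$ takes both signs and has $0$ as a regular value.
\end{lemma}
\begin{proof}
The Taylor part of $\alpha$ of degree $m-1$ is closed, because $d\alpha$ has no terms of degree $m-2$. Hence it equals $dP$. The part of $\alpha\wedge d\alpha$ of degree $2m-2$ is $dP\wedge\omega$, which is therefore positive off the origin. In particular $dP\neq0$ there. Since $dP(E)=mP$, it follows that $0$ is a regular value of $P|_{S^2}$. If $P$ did not change sign, it would thus have no zero on $S^2$. Stokes' theorem would then give $\int_{\{|P|\leq1\}}dP\wedge\omega=\pm\int_{\{|P|=1\}}\omega=0$, which is impossible.
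\end{proof}

We have $\mathcal L_E\omega=(m+1)\omega$ and $\iota_E\omega\wedge\omega=0$. So the form
\begin{equation}\label{eq:hat}
\hat\alpha=dP+\tfrac1{m+1}\iota_E\omega\qquad\text{satisfies}\qquad d\hat\alpha=\omega,\quad \hat\alpha\wedge d\hat\alpha=dP\wedge\omega .
\end{equation}
For a curl eigenform in orthonormal coordinates at the zero, $\omega=\lambda\star dP$. The form $\alpha_P$ in \eqref{eq:alphaP} is the case $\lambda=1$.

\subsection{The path method}

Let $\cS^k$ denote the tensors $u$ that are smooth on a punctured ball and satisfy $|\partial^ju|\leq C_j|x|^{k-|j|}$ for every multi-index $j$. In families the constants are required to be uniform. This class contains smooth tensors vanishing to order $k$, and homogeneous tensors of degree $k$ that are smooth off the origin. Exponents add under products, and if a function $u\in\cS^k$ satisfies $u\geq c|x|^k$ then $1/u\in\cS^{-k}$. For $k\geq0$, an element of $\cS^{k+1}$ extends by zero to a $C^{k,1}$ tensor. We consider $1$-forms with
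\begin{equation}\label{eq:class}
\alpha,\ d\alpha\in\cS^{m-1},\qquad \alpha\wedge d\alpha\geq c|x|^{2m-2}\,\Omega .
\end{equation}
The Hamiltonian term in the next proof is the device used in \cite[Section 3]{CK}, following Honda \cite{Ho}.

\begin{lemma}\label{lem:gray}
Let $\alpha_s$, $s\in[0,1]$, be a smooth family satisfying \eqref{eq:class}. Suppose that $\dot\alpha_s=dF_s+\eta_s$ with $F_s,\eta_s\in\cS^{m+k}$ and $k\geq0$. Then there are equivalences $\psi_s$ with $\psi_s^*\alpha_s=f_s\alpha_0$, such that $\psi_s$, $\psi_s^{-1}$ and $f_s$ are $C^{k,1}$ and $f_s(0)=1$. If $\eta_s=0$, then $f_s=1$.
\end{lemma}
\begin{proof}
Put $v_s=\alpha_s\wedge d\alpha_s$, and define $R_s$, $Z_s$ and $\mu_s$ by
\[
\iota_{R_s}v_s=d\alpha_s,\qquad \iota_{Z_s}v_s=\alpha_s\wedge\eta_s,\qquad \mu_sv_s=\eta_s\wedge d\alpha_s .
\]
Then $R_s\in\cS^{1-m}$ is the Reeb field, and $Z_s,\mu_s\in\cS^{k+1}$. Wedging the second equation with $\alpha_s$ gives $\alpha_s(Z_s)=0$. That equation then reads $\alpha_s\wedge(\eta_s+\iota_{Z_s}d\alpha_s)=0$, and wedging with $d\alpha_s$ identifies the proportionality factor: $\eta_s+\iota_{Z_s}d\alpha_s=\mu_s\alpha_s$. Hence $V_s=Z_s-F_sR_s\in\cS^{k+1}$ satisfies
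\[
\dot\alpha_s+\mathcal L_{V_s}\alpha_s=\mu_s\alpha_s .
\]
The field $V_s$ is $C^{k,1}$ and vanishes at the origin. Near the origin its flow $\psi_s$ therefore exists up to time one, fixes the origin, and consists of $C^{k,1}$ maps with $C^{k,1}$ inverses, smooth off the origin. Finally, $f_s=\exp\int_0^s\mu_\sigma\circ\psi_\sigma\,d\sigma$.
\end{proof}

With $F_s=\dot P_s$ and $k=0$, the lemma applies to any smooth path of near-contact singularities of fixed degree. We only need linear paths.

\begin{corollary}\label{cor:gray}
Let $\alpha_0,\alpha_1$ satisfy \eqref{eq:class}, and put $\eta=\alpha_1-\alpha_0$.
\begin{enumerate}
\item If $\eta\in\cS^{m+k}$ with $k\geq0$, there is an equivalence such that $\phi$, $\phi^{-1}$ and $f$ are $C^{k,1}$ and $f(0)=1$.
\item If $\eta=dF$ with $F\in\cS^m$, there is a bi-Lipschitz strict equivalence.
\end{enumerate}
\end{corollary}
\begin{proof}
For $\alpha_s=\alpha_0+s\eta$ we have
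\[
\alpha_s\wedge d\alpha_s=(1-s)\,\alpha_0\wedge d\alpha_0+s\,\alpha_1\wedge d\alpha_1-s(1-s)\,\eta\wedge d\eta .
\]
The last term is $O(|x|^{2m-1})$ in the first case and zero in the second. So Lemma \ref{lem:gray} applies on a small ball.
\end{proof}

\section{Optimal regularity of the local models}\label{sec:reg}

In both proofs of this section, equivalences are produced by Corollary \ref{cor:gray}, and obstructions are read off from the behavior of $\phi$ at small scales.

\subsection{Proof of Theorem \ref{thm:lip}}

\paragraph{Sufficiency.}
Suppose that the degrees both equal $m$ and that the labelled trees are isomorphic. The closed nodal regions are spheres with holes, and any bijection between the boundary circles of two such surfaces is induced by an orientation-preserving diffeomorphism. Gluing these along the tree gives an orientation-preserving diffeomorphism $\sigma$ of $S^2$ that maps $\{P_0\geq0\}$ onto $\{P_1\geq0\}$. Both $P_0$ and $P_1\circ\sigma$ vanish transversely, so $q=P_0/(P_1\circ\sigma)$ is smooth and positive on $S^2$. The map
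\[
h(r\theta)=r\,q(\theta)^{1/m}\,\sigma(\theta),\qquad \theta\in S^2,
\]
is an orientation-preserving diffeomorphism of $\R^3\setminus\{0\}$, homogeneous of degree one, with $P_1\circ h=P_0$. Thus $h$ is bi-Lipschitz, $h^*\alpha_1$ satisfies \eqref{eq:class}, and $h^*\alpha_1-\alpha_0\in\cS^m$. Compose $h$ with the equivalence given by Corollary \ref{cor:gray} for $k=0$.

\paragraph{Necessity.}
We use the rescaling argument familiar from the Lipschitz geometry of tangent cones; see \cite{Sa}. Let $\phi$ be a bi-Lipschitz equivalence, let $m_i$ be the degree of $\alpha_i$, and put $\phi_r(x)=\phi(rx)/r$. By the Arzel\`a--Ascoli theorem, along some sequence $r\to0$ the maps $\phi_r$ and $\phi_r^{-1}$ converge locally uniformly to a bi-Lipschitz homeomorphism $\Phi$ of $\R^3$ and to its inverse. The forms $\alpha_{i,r}$ with coefficients $r^{1-m_i}\alpha_i(rx)$ converge locally uniformly to $dP_i$. They satisfy $\phi_r^*\alpha_{1,r}=f_r\alpha_{0,r}$ with $f_r>0$. Since $D\phi_r$ is bounded and $|\alpha_{0,r}|\geq c|x|^{m_0-1}$, the $f_r$ are uniformly bounded on compact subsets of $\R^3\setminus\{0\}$.

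Let $\gamma:[0,1]\to\R^3\setminus\{0\}$ be a smooth path along which $P_0$ is nondecreasing. The paths $\phi_r\circ\gamma$ have bounded length, so
\[
P_1(\Phi(\gamma(1)))-P_1(\Phi(\gamma(0)))=\lim\int_{\phi_r\circ\gamma}\alpha_{1,r}=\lim\int_\gamma f_r\alpha_{0,r}\geq0 .
\]
Applied to rays, this shows that $\Phi$ maps $\{\pm P_0\geq0\}$ into $\{\pm P_1\geq0\}$. The same holds for $\Phi^{-1}$, so $\Phi$ maps these sets onto each other. Hence $\Phi$ matches the components of $\{P_i\neq0\}$, their signs, and the components of $\{P_i=0\}\setminus\{0\}$ that separate them. The labelled trees are therefore isomorphic.

The inequality also shows that $P_1\circ\Phi$ is constant along paths in a level set of $P_0$. By Lemma \ref{lem:leading} there is a path in $\{P_0=1\}$ tending to infinity, and along it $P_1\circ\Phi$ is a positive constant. Transversality of the nodal sets gives
\[
\operatorname{dist}(x,\{P_i=0\})\asymp|P_i(x)|\,|x|^{1-m_i}.
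\]
As $\Phi$ is bi-Lipschitz, $|x|^{1-m_0}\asymp|x|^{1-m_1}$ along the path. Thus $m_0=m_1$. \qed

\subsection{Proof of Theorem \ref{thm:Ck}}

Here $P$ is a nondegenerate quadratic form, so its partial derivatives are linear coordinates. Exactness of the Koszul complex gives de Rham's division property: a polynomial form $\theta$ of exterior degree $1$ or $2$ with $dP\wedge\theta=0$ is divisible by $dP$.

\begin{lemma}\label{lem:jets}
Let $\alpha_0,\alpha_1$ be near-contact of degree $2$, and let $k\geq1$. If $\alpha_1=\alpha_0+O(|x|^{k+1})$ and $\alpha_1\wedge d\alpha_1=\alpha_0\wedge d\alpha_0+o(|x|^{k+1})$, then Item 3 of Theorem \ref{thm:Ck} holds.
\end{lemma}
\begin{proof}
Write $\alpha_1=\alpha_0+\eta+O(|x|^{k+2})$ with $\eta$ homogeneous of degree $k+1$. The terms of degree $k+1$ in the second hypothesis give $dP\wedge d\eta=0$.

Any homogeneous polynomial $1$-form with this property can be written as $\eta=q\,dP+dC$. This is the classical relative Poincar\'e lemma, and it follows by induction on the degree. Indeed, $d\eta=dP\wedge\theta$ with $\theta$ of lower degree, and $dP\wedge d\theta=0$. So $\theta=q'dP+dC'$, and then $\eta+C'dP$ is closed.

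In our case $q$ has degree $k$ and $C$ has degree $k+2$. Write $C=dP(V)$ with $V$ a homogeneous vector field of degree $k+1$. Then
\[
(\mathrm{id}+V)^*\big((1+q)\alpha_0\big)=\alpha_0+q\,dP+dC+O(|x|^{k+2})=\alpha_1+O(|x|^{k+2}).\qedhere
\]
\end{proof}

Item 3 implies Item 2 by Corollary \ref{cor:gray}, and Item 2 implies Item 1. Assume Item 1. As in \cite[Proposition 4.5]{CK}, we exploit the fact that the contact volume transforms without loss of derivatives. After pulling $\alpha_1$ back by the $k$-th Taylor polynomial of $\phi$, we may assume $\phi=\mathrm{id}+o(|x|^k)$ and $D\phi=I+o(|x|^{k-1})$. Since $\alpha_1$ vanishes to order one and $\alpha_1\wedge d\alpha_1$ to order two,
\begin{equation}\label{eq:lowreg}
f\alpha_0=\alpha_1+o(|x|^k),\qquad f^2\alpha_0\wedge d\alpha_0=\alpha_1\wedge d\alpha_1+o(|x|^{k+1}).
\end{equation}
Thus $\alpha_0\wedge\alpha_1=o(|x|^{k+1})$. If $g$ is a polynomial and the lowest term $\theta$ of $\alpha_1-g\alpha_0$ has degree at most $k$, then $dP_0\wedge\theta=0$, so $\theta$ can be absorbed by changing $g$. We obtain $\alpha_1=g\alpha_0+O(|x|^{k+1})$, and hence $f=g+o(|x|^{k-1})$. Here $g(0)>0$, because $f>0$ and $\alpha_1$ has nonzero linear part. Replacing $\alpha_0$ by $g\alpha_0$, we have $f=1+o(|x|^{k-1})$. By \eqref{eq:lowreg}, Lemma \ref{lem:jets} applies and gives Item 3.

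Finally, let $k=1$ and $\rho=(dP\wedge\omega)/\Omega$. A diffeomorphism with linear part $L$ and a positive factor with value $c$ at the origin change $(P,\rho)$ into $(cL^*P,\ c^2\det L\cdot L^*\rho)$. This preserves the spectrum up to a positive factor. Conversely, suppose that two spectra agree up to such a factor. Simultaneous diagonalization gives an $L$ with $\det L>0$ that makes the two forms $P$, and the two forms $\rho$, positively proportional. A dilation by $\tau$ together with a constant $c$ multiplies $(P,\rho)$ by $(c\tau^2,c^2\tau^5)$. So we can arrange $P_0=P_1$ and $\rho_0=\rho_1$, and Lemma \ref{lem:jets} applies. \qed

\section{Contact topology of isolated zeros}\label{sec:top}

This section proves Theorem \ref{thm:top}. We use the following facts about convex surfaces, due to Giroux \cite{Gi1} and \cite[Th\'eor\`eme 4.5]{Gi2}.
\begin{itemize}
\item A closed oriented surface can be perturbed to a convex one. After a further small isotopy, its characteristic foliation can be any foliation divided by its dividing set. This foliation determines the contact structure near the surface.
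\item An invariant neighborhood $\Sigma\times\R$ of a convex sphere is tight if the dividing set is connected. Otherwise every neighborhood of $\Sigma$ is overtwisted.
\end{itemize}
The Euler class of $\ker\alpha$ on a small sphere around a contact singularity is twice the index. An equivalence preserves the orientation and the co-orientation, so it preserves the index.

\subsection{Convex spheres around near-contact singularities}

\begin{prop}\label{prop:convex}
A near-contact singularity is tight if and only if its nodal set is connected.
\end{prop}
\begin{proof}
By Corollary \ref{cor:gray} we may replace $\alpha$ by the form $\hat\alpha$ in \eqref{eq:hat}. Its Reeb field $R$ is homogeneous of degree $1-m$ and satisfies $dP(R)=1$. Put $W=E+PR$. For $\alpha_{std}^+$ this is a constant multiple of the field in \cite[Lemma 4.13]{CK}. From $\mathcal L_E\hat\alpha=m\,dP+\iota_E\omega$ and $\mathcal L_{PR}\hat\alpha=dP$ we get
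\[
\mathcal L_W\hat\alpha=(m+1)\hat\alpha,\qquad \hat\alpha(W)=dP(W)=(m+1)P .
\]
For the homogeneous function $V=|x|^{2m}+KP^2$ we have
\[
dV(W)\geq2m|x|^{2m}-C|x|^m|P|+2K(m+1)P^2,
\]
with $C$ independent of $K$. For large $K$ this gives $dV(W)\asymp V$. The flow of $W$ therefore identifies $\R^3\setminus\{0\}$ with an invariant neighborhood of the convex sphere $\{V=1\}$. All the spheres $\{V=\mathrm{const}\}$ are star-shaped and convex, with dividing set $\{P=0\}$. The claim follows from Giroux's criterion.
\end{proof}

\subsection{Curl eigenforms in every class}\label{subsec:models}

We now construct the examples for Item 3, identifying $1$-forms with vector fields. Let $P$ be a homogeneous harmonic polynomial of degree $m\geq2$. Multiplying $P$ by a radial Bessel factor gives a function $\Psi=P+O(|x|^{m+2})$ on $\R^3$ with $\Delta\Psi=-\Psi$. The field $T=\nabla\Psi\times E$ is divergence free and satisfies $\Delta T=-T$. Also $\curl(\nabla P\times E)=(m+1)\nabla P$. Hence the Chandrasekhar--Kendall field \cite{ChK}
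\[
u_P=\frac{T+\curl T}{m+1}\qquad\text{satisfies}\qquad \curl u_P=u_P,\quad u_P=\nabla P+O(|x|^m).
\]
We use cylindrical coordinates $(r,\theta,z)$.

\paragraph{Index zero, overtwisted.}
Take $Q=z(2z^2-3r^2)$. Its nodal set consists of three disjoint circles, on which $Q$ vanishes transversely. By Proposition \ref{prop:convex}, the zero of $u_Q$ is overtwisted. Its index is $0$ because $\nabla Q$ is an even map.

\paragraph{The tight class.}
Take $P=2r^3\cos3\theta+Q$, a cubic of the kind considered by Lewy \cite{Le}. The poles are not on the nodal set, and with $\tau=z/r$ that set is
\[
2\cos3\theta=3\tau-2\tau^3 .
\]
The critical values of the right side are $\pm\sqrt2$, and those of the left side are $\pm2$. So $P|_{S^2}$ vanishes transversely, and $P$ has no critical point off the origin. The set where $|3\tau-2\tau^3|\leq2$ is an interval $[-\tau_0,\tau_0]$, and the inequality is strict in its interior. The nodal set therefore consists of six graphs over this interval, joined alternately at $\tau_0$ and at $-\tau_0$. It is a single circle, so the zero of $u_P$ is tight.

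\paragraph{Nonzero index.}
The idea of isolating a zero by adding a higher harmonic appears in \cite{PPCMA}. Let $n\geq2$, and let $\psi(x,y)$ be the multiple of $J_n(r)\sin n\theta$ with leading term $r^n\sin n\theta$. The field $v=(\psi_y,-\psi_x,\psi)$ satisfies $\curl v=v$. Near the $z$-axis its horizontal part $v_h$ has size comparable to $r^{n-1}$ and winding number $1-n$. Let $H$ be the zonal harmonic polynomial of degree $2n$ with $H(0,0,z)=z^{2n}$. For $s\in[0,1]$ consider
\[
v_s=s\,(v\pm u_H)+(1-s)\,(v_h,\ \pm2nz^{2n-1}).
\]
Suppose that the horizontal part of $v_s$ vanishes at a small point $x\neq0$. Then $r^{n-1}\leq C|x|^{2n-1}$, so $r\leq C|x|^2$ and $|z|\asymp|x|$. The vertical part of $v_s$ there is $\pm2nz^{2n-1}+O(|z|^{2n})$, which is nonzero. Thus the eigenfield $v_1=v\pm u_H$ has an isolated zero with the same index as $v_0$, namely $\pm(1-n)$. Every nonzero integer arises in this way.

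\subsection{Proof of Theorem \ref{thm:top}}

A contact structure on an open manifold is \emph{overtwisted at infinity} if it is overtwisted on every unbounded component of the complement of every compact set. We need two theorems of Eliashberg \cite{El}; see also the introduction of \cite{Tr}.
\begin{itemize}
\item[(E1)] Every tight contact structure on $\R^3$ is contactomorphic to the standard one.
\item[(E2)] Two positive contact structures on an open oriented $3$-manifold which are overtwisted at infinity and homotopic as plane fields are related by a diffeomorphism isotopic to the identity.
\end{itemize}

\paragraph{Item 1.}
In a tight punctured neighborhood choose a convex sphere $\Sigma$ around the origin. Its dividing set is connected, so we may give it the characteristic foliation of the boundary of a standard contact ball $B$. Discard the outside of $\Sigma$ and glue in $B$. The result $N$ is diffeomorphic to $\R^3$, and its end is the puncture.

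The manifold $N$ is tight. Indeed, an overtwisted disk could be moved off the center of $B$ by a small contact isotopy. It could then be pushed out of $B$ by a cut-off of the contact field $x\partial_x+y\partial_y+2z\partial_z$, and it would lie in the tight neighborhood we started with.

By (E1) and \cite[Proposition 2.1.8]{Ge}, $N$ is contactomorphic to the standard $S^3$ minus a point. The contactomorphism extends continuously over the puncture, and we compose it with a Darboux chart. If necessary we correct the co-orientation by the rotation $(x,y,z)\mapsto(x,-y,-z)$, which reverses the sign of $dz+x\,dy$. We obtain an equivalence with the Darboux germ, so the index is $0$.

\paragraph{Item 2.}
Let $\alpha_0,\alpha_1$ be overtwisted and of the same index, and let $U\cong S^2\times\R$ be a small open punctured ball. Modify each $\ker\alpha_i$ by Lutz twists in a sequence of disjoint small balls converging to a point of the outer sphere. The new structures are unchanged near the puncture and are overtwisted at both ends of $U$. They are homotopic, because co-oriented plane fields on $U$ are classified by their degree on $S^2$. The diffeomorphism given by (E2) preserves each end, so it extends continuously over the origin. This proves that $\alpha_0$ is equivalent to $\alpha_1$ or to $-\alpha_1$.

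If the common index is nonzero, the second case is excluded, since $-\alpha_1$ has the opposite index. If it is zero, then by what we have just shown each $\alpha_i$ is equivalent to $\alpha_Q$ or to $-\alpha_Q$, where $Q=z(2z^2-3r^2)$. These two forms are exchanged by the rotation $(x,y,z)\mapsto(x,-y,-z)$. So $\alpha_0$ and $\alpha_1$ are equivalent.

\paragraph{Item 3.}
The examples are those of Section \ref{subsec:models}. The ones of nonzero index are overtwisted by Item 1. \qed

\section{Strict equivalence}\label{sec:strict}

It is classical that the transition map past a saddle depends on the eigenvalues; see \cite{BN} for dimension three. To prove Theorem \ref{thm:strict} we show that it retains the entire smooth type of the saddle.

\subsection{A removable singularity result for saddles}

\begin{prop}\label{prop:saddle}
Let $X_0,X_1$ be germs of smooth vector fields on $\R^3$, each with a hyperbolic zero at the origin, traceless linear part and two-dimensional stable manifold. Let $\phi$ be a germ of homeomorphism fixing the origin which, off the origin, is a smooth diffeomorphism taking $X_0$ to a positive multiple of $X_1$.

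After multiplying the $X_i$ by smooth positive functions, there is a function $\tau$, smooth off the origin, with the following properties. If $\Phi_1$ is the flow of $X_1$, the map
\[
\psi(p)=\Phi_1^{\tau(p)}(\phi(p))
\]
extends smoothly by $\psi(0)=0$ and satisfies $D\psi\,X_0=X_1\circ\psi$. The orbit segment from $\phi(p)$ to $\psi(p)$ shrinks to the origin as $p\to0$.
\end{prop}

\begin{proof}
\emph{Step 1: normal forms.} Let $X$ be either field. Scale it so that its eigenvalues are $1$ and two numbers with real parts $-a_1,-a_2<0$. Then $a_1+a_2=1$. Let $\delta$ be the smallest of the four numbers $a_i$ belonging to the two fields, and put $\varepsilon=\delta/6$. Choose real Jordan coordinates $(w,z)\in\R^2\times\R$ in which the linear part is $(Aw,z)$, and put $\ba=\operatorname{diag}(a_1,a_2)$. The matrix $A+\ba$ is skew-symmetric or nilpotent. In the second case we scale the coordinates so that its norm is at most $\varepsilon/2$.

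The formal Poincar\'e--Dulac normal form of $X$ commutes with $z\partial_z-a_1w_1\partial_{w_1}-a_2w_2\partial_{w_2}$. Its $z$-component is therefore $z$ times a formal unit that is invariant under this field. Dividing by the unit gives
\[
z\partial_z+\sum_{k\geq0}z^kY_k(w),
\]
where the $i$-th component of $Y_k$ involves only monomials $w^j$ with $a_1j_1+a_2j_2=a_i+k$. In particular $Y_k$ is a polynomial and $Y_k(0)=0$. By Borel's lemma in the variable $z$, there is a smooth $Y(w,z)$ with $Y(0,z)=0$ such that for each $M$
\begin{equation}\label{eq:nf}
Y(w,z)=\sum_{k<M}z^kY_k(w)+z^MQ_M(w,z),\qquad Q_M\text{ smooth}.
\end{equation}
Chen's theorem \cite{Ch} states that two smooth germs of vector fields with a hyperbolic zero are smoothly conjugate if they are formally conjugate. After multiplying $X$ by a smooth positive function and changing coordinates, we may thus assume $X=z\partial_z+Y$. Cutting off the nonlinear part of $Y$ outside a small neighborhood, we may also assume
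\begin{equation}\label{eq:contract}
-2|w|^2\leq\langle Y,w\rangle\leq-\tfrac\delta2|w|^2\quad\text{on }\R^3,
\end{equation}
with \eqref{eq:nf} still valid near the origin. The flow is then complete. From now on write $X_i=z\partial_z+Y^{(i)}$, with weight matrices $\ba_i$.

\medskip
\emph{Step 2: construction of $\psi$.} The map $\phi$ takes the local stable manifold $\{z=0\}$ onto itself. Hence $z\circ\phi=\kappa z$, with $\kappa$ smooth and nowhere zero off the origin. Reflecting the coordinate $z$ in the target if necessary, we have $\kappa>0$. Put $\tau=-\log\kappa$. On a small punctured box $\{|w|\leq r,\ |z|\leq c\}\setminus\{0\}$ we get a smooth map
\[
\psi(w,z)=(u(w,z),z).
\]
By construction $D\psi\,X_0$ is a multiple of $X_1\circ\psi$. Comparing $z$-components shows that they are equal where $z\neq0$, and hence on the whole punctured box.

By \eqref{eq:contract}, the backward orbit of a point with $w\neq0$ stays in the box until it meets $\{|w|=r\}$, and this takes time at least $\frac12\log(r/|w|)$. The function $u$ is bounded on that cylinder. Applying \eqref{eq:contract} in the target gives $|u|\leq C|w|^{\delta/4}$. Thus $\psi$ extends continuously by $\psi(0)=0$. Both $|w|$ and $|z|$ are monotone along orbits, so the segment from $\phi(p)$ to $\psi(p)$ shrinks to the origin. Shrink the box so that \eqref{eq:nf} holds on it and on its image. It remains to show that $u$ is smooth at the origin.

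\medskip
\emph{Step 3: rescaled coordinates.} Treat the two signs of $z$ separately. For each of the two fields use the coordinates $t=\log|z|$ and $v=|z|^{\ba}w$. By the weight condition on $Y_k$, the field becomes $\partial_t+N(v,t)$, where
\[
N=\ba v+\sum_{k<M}(\pm1)^kY_k(v)+z^M|z|^{\ba}Q_M(|z|^{-\ba}v,z).
\]
On the box, a $v$-derivative of the last term costs at most a factor $|z|^{-1}$, and a $t$-derivative costs a bounded factor. Since $M$ is arbitrary, every derivative of $N$ is bounded there. Taking $M=1$, and using $a_1+a_2=1$ and $|v|=O(|z|^\delta)$, we also find $D_vN=\ba+A+O(|z|^\delta)$. After decreasing $c$ we have
\begin{equation}\label{eq:slow}
|\langle D_vN\,\xi,\xi\rangle|\leq\varepsilon|\xi|^2\qquad\text{for all }\xi\in\R^2 .
\end{equation}
In these coordinates $\psi$ is $(v,t)\mapsto(H(v,t),t)$, where
\begin{equation}\label{eq:pde}
u(w,z)=|z|^{-\ba_1}H(|z|^{\ba_0}w,\log|z|),\qquad \partial_tH+D_vH\cdot N_0=N_1(H,t).
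\end{equation}

\emph{Step 4: estimates.} We claim that on the box
\begin{equation}\label{eq:est}
|\partial_t^lD_v^nH|\leq C_{l,n}\,|z|^{-3\varepsilon(n+l)} .
\end{equation}
First let $l=0$. The function $H$ is bounded, and we argue by induction on $n\geq1$. Put $J_n=D_v^nH$ and differentiate the second equation in \eqref{eq:pde} $n$ times in $v$. Along an orbit of $X_0$ we get
\[
\frac{d}{dt}J_n=D_vN_1\circ J_n-\sum_{i=1}^nJ_n(\cdot,\dots,D_vN_0\,\cdot,\dots,\cdot)+\mathcal R_n ,
\]
where $D_vN_0$ acts in the $i$-th slot. The remainder $\mathcal R_n$ is a sum of products $J_{n_1}\cdots J_{n_q}$ with bounded coefficients, where each $n_i<n$ and $\sum n_i\leq n$. By induction $|\mathcal R_n|\leq Ce^{-3\varepsilon nt}$. In the Euclidean tensor norm, \eqref{eq:slow} then gives
\[
\Big|\frac d{dt}|J_n|\Big|\leq(n+1)\varepsilon|J_n|+Ce^{-3\varepsilon nt}.
\]
Every forward orbit with $z\neq0$ stays in the box until it reaches $\{|z|=c\}$. There $J_n$ is bounded, because $\psi$ is smooth off the origin. We integrate backward from that level. Since $n+1<3n$, Gronwall's inequality gives \eqref{eq:est} for $l=0$. The general case follows by induction on $l$, since \eqref{eq:pde} trades a $t$-derivative for at most one $v$-derivative.

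Now return to $u$. By the first equation in \eqref{eq:pde}, each $w$-derivative gains a factor $|z|^\delta$. Recalling that $3\varepsilon=\delta/2$, we obtain
\begin{equation}\label{eq:gain}
|\partial_z^lD_w^nu|\leq C_{l,n}\,|z|^{\,n\delta/2-1-2l}\qquad(z\neq0).
\end{equation}

\emph{Step 5: smoothness.} Fix $l$. By \eqref{eq:gain}, for large $n$ all derivatives of $D_w^nu$ of order at most $l$ are $O(z^2)$. So $D^n_wu$ extends by zero across $\{z=0\}$ as a $C^l$ function. Fix $w_0$ with $0<|w_0|<r$. For $z\neq0$, Taylor's formula in $w$ reads
\[
u(w,z)=\sum_{j<n}\frac{D^j_wu(w_0,z)}{j!}(w-w_0)^j+\int_0^1\frac{(1-s)^{n-1}}{(n-1)!}D_w^nu\big(w_0+s(w-w_0),z\big)(w-w_0)^n\,ds .
\]
The sum is smooth on the whole box, because $u$ is smooth near $\{w_0\}\times[-c,c]$. The integral extends as a $C^l$ function. As $u$ is continuous, it is $C^l$ on the box. Since $l$ was arbitrary, $u$ is smooth.
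\end{proof}

\subsection{Proof of Theorem \ref{thm:strict}}

Assume Item 3. After pulling back by $\psi$ we have $\alpha_1-\alpha_0=dF$, with $F$ smooth and vanishing to order two. Corollary \ref{cor:gray} gives Item 2, which implies Item 1.

Now let $\phi$ be a strict equivalence, and define $X_i$ by $\iota_{X_i}\Omega=d\alpha_i$. The linear part of $X_i$ is traceless. By Lemma \ref{lem:leading}, $P_i$ increases strictly along its nonzero orbits, so it has no eigenvalue on the imaginary axis. Hence $X_i$ is a hyperbolic saddle. Replacing both forms by their negatives if necessary, we may assume that the stable manifold of $X_0$ has dimension two. The map $\phi$ identifies the Reeb fields, so it takes $X_0$ to a positive multiple of $X_1$. It therefore identifies the local stable manifolds, and Proposition \ref{prop:saddle} applies.

The form $d\alpha_1$ is closed and has $X_1$ in its kernel. Sliding a map along orbits of $X_1$ therefore does not change the pullback of $d\alpha_1$, and
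\[
\psi^*d\alpha_1=\phi^*d\alpha_1=d\alpha_0 .
\]
For the rescaled fields, write $d\alpha_i=\iota_{X_i}\mu_i$ with smooth positive volume forms $\mu_i$. Since $D\psi\,X_0=X_1\circ\psi$, we get $\iota_{X_0}\psi^*\mu_1=\iota_{X_0}\mu_0$. So $\psi^*\mu_1=\mu_0$ off the origin, and by continuity also at the origin. Thus $\psi$ is an orientation-preserving local diffeomorphism, which is Item 3. \qed

\subsection{Application: there is no universal strict model}

\begin{corollary}\label{cor:strict}\leavevmode
\begin{enumerate}
\item For $P_c=\frac12(cx^2+y^2-(1+c)z^2)$ and $0<c\leq1$, no two of the Euclidean curl eigenforms $u_{P_c}$ are strictly equivalent at the origin.
\item For each $n\geq1$, the germ $\alpha_{std}^++(xy)^{n+1}z^n\,dz$ is a curl eigenform for some smooth metric and is not strictly equivalent to $\alpha_{std}^+$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{thm:strict}, strictly equivalent forms have fields $X$ that are smoothly conjugate up to a positive factor. In Item 1 the linear part of $X$ is $\operatorname{diag}(c,1,-1-c)$, and the ratio of its two positive eigenvalues determines $c$.

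In Item 2, the field of $\alpha^+_{std}$ is $S=x\partial_x+y\partial_y-2z\partial_z$. The field of the perturbed form is $S+N$, where $N=(n+1)(xyz)^n(x\partial_x-y\partial_y)$. Both forms have the same $2$-jet and satisfy \eqref{eq:criterion} with $A(0)=I$, so Theorem \ref{thm:intrinsic} provides the metric. On each space of finite jets of functions, $S$ is diagonal, $N$ is nilpotent, and they commute. A formal first integral of $S+N$ is therefore annihilated by both $S$ and $N$, so it is a series in $xyz$. On the other hand, $S$ has the first integrals $x^2z$ and $y^2z$. A smooth conjugacy would turn these into first integrals of $S+N$ with linearly independent cubic leading terms, which is impossible.
\end{proof}

\section{Intrinsic curl eigenforms with arbitrary zeros}\label{sec:intrinsic}

The point of this section is that errors in $I_p^2$ can be removed in a single step. The formula is the one for Christoffel symbols. At a transverse zero it is the first step of the power series construction in \cite{BM}.

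\begin{lemma}\label{lem:christoffel}
If $\eta$ is a vector with entries in $I_p^2$, there is a symmetric matrix $S$ with entries in $I_p$ such that $SX=\eta$.
\end{lemma}
\begin{proof}
Write $\eta_i=\sum_{j,k}c_{ijk}X_jX_k$ with $c_{ijk}=c_{ikj}$, and put
\[
S_{ij}=\sum_k(c_{ijk}+c_{jik}-c_{kij})X_k .
\]
This is symmetric in $i,j$. In $\sum_jS_{ij}X_j$ the last two terms cancel on exchanging $j$ and $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:intrinsic}}

If $\star_gd\alpha=\alpha$, then $\alpha\wedge d\alpha=|\alpha|_g^2\operatorname{vol}_g$, and \eqref{eq:criterion} holds with $A=(\det g)^{-1/2}g$.

Conversely, assume \eqref{eq:criterion} at a zero $p$. Then $X(p)=0$, so $I_p$ is a proper ideal. The symmetric part $G$ of $A$ satisfies
\begin{equation}\label{eq:modsq}
G=G^T,\qquad G(p)>0,\qquad \alpha\equiv GX\pmod{I_p^2}.
\end{equation}
By Lemma \ref{lem:christoffel}, $\alpha=(G+S)X$ with $S$ symmetric and $S(p)=0$. In particular, \eqref{eq:criterion} and \eqref{eq:modsq} are equivalent.

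Fix a positive volume form $\mu$ on $M$ and let $\iota_{X_\mu}\mu=d\alpha$. We have shown that near each zero there is a metric with $g(X_\mu,\cdot)=\alpha$. Near any other point one exists too: declare $X_\mu$ orthogonal to $\ker\alpha$, with squared length $\alpha(X_\mu)>0$. A partition of unity gives such a metric on all of $M$. Then $\star_gd\alpha=f\alpha$ with $f=\mu/\operatorname{vol}_g>0$, and the metric $f^2g$ has the required property.

Next suppose that $\nu<\infty$, and let $\mathfrak m$ be the maximal ideal of $C_p^\infty$. By Nakayama's lemma, $\mathfrak m^\nu\subset I_p$. The Taylor series of the three components of $X$ generate an ideal of finite codimension, so they form a regular sequence. In any relation $\sum b_iX_i=0$, the Taylor series of the $b_i$ therefore lie in that ideal. As $\mathfrak m^\nu\subset I_p$, the $b_i$ lie in $I_p$. This proves that $A$ is unique modulo $I_p$. If $\alpha'$ has the same $2\nu$-jet as $\alpha$, then $\alpha'-\alpha$ and $X'-X$ have entries in $\mathfrak m^{2\nu}\subset I_p^2\subset\mathfrak mI_p$. By Nakayama's lemma $X'$ generates the same ideal as $X$, and \eqref{eq:modsq} holds for $\alpha'$ exactly when it holds for $\alpha$.

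Finally, let $\alpha$ be analytic, and suppose that \eqref{eq:criterion} has a formal solution. Lemma \ref{lem:christoffel} holds for formal series, so the linear system $GX=\alpha$ has a formal symmetric solution with $G(p)>0$. By Artin's approximation theorem \cite{Ar}, a formal solution of an analytic system agrees to any given order with a convergent one. Hence there is a convergent symmetric solution with the same value at $p$. \qed

\subsection{Two examples}

The first example shows that at a degenerate zero the symmetry condition goes beyond the value $A(p)$.

\begin{example}
Let $\alpha=GX$ be a curl eigenform with a zero $p$ of finite multiplicity $\nu$, and let $f>0$ be smooth. The field associated with $f\alpha$ is
\[
fX+\nabla f\times\alpha=(G^{-1}+B)\,f\alpha,\qquad\text{where }B\xi=\nabla\log f\times\xi .
\]
So the ideal $I_p$ is unchanged, and the matrix $A$ for $f\alpha$ is $(G^{-1}+B)^{-1}$. By the uniqueness statement, $f\alpha$ is a curl eigenform near $p$ for some metric if and only if the partial derivatives of $f$ lie in $I_p$. At a transverse zero this means $df(p)=0$, as in \cite[Section 6]{CK}. At a zero of higher order it already fails for $f=1+x^2$.
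\end{example}

The second example shows that the last two assertions of Theorem \ref{thm:intrinsic} do not extend to all smooth forms, even at an isolated zero.

\begin{example}\label{ex:flat}
The form $\beta=x\,dx-y\,dy+xy\,dz$ has $X=(x,-y,0)$. Near the origin it satisfies $\beta=g(X,\cdot)$ for the metric $g=dx^2+dy^2+dz^2+2y\,dx\,dz$, so it is a curl eigenform for a conformal metric. With $e(z)=\exp(-1/z^2)$, put
\[
\alpha=\beta+\tfrac12e\,(x\,dy-y\,dx)+e^2dz .
\]
Then
\[
\alpha\wedge d\alpha=\big((1-\tfrac12e')x^2+(1+\tfrac12e')y^2+e^3\big)\,\Omega,
\]
so $\alpha$ is a contact singularity with the same Taylor series as $\beta$. Along the $z$-axis, however, $|\alpha|/|d\alpha|=e(z)\to0$. Hence $\alpha$ is not a curl eigenform for any continuous metric.
\end{example}

\end{document}
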